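\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{tech}{Key Idea}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\diag}{\operatorname{diag}}
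\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\bf CENTRE-VALUED PARTIAL INDICES AND WIENER--HOPF\\
FACTORIZATION FOR NONCOMMUTING SYMBOLS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The Gohberg--Krein Theorem does more than compute an index. It factors a matrix symbol, and the exponents in the middle factor, the ``partial indices'', give the dimensions of the kernel and the cokernel separately. For Toeplitz operators on flows the index formula is known in great generality, but the classical factorization fails already for almost periodic $2\times2$ matrices. We extend the rest of the theorem to the full setting of the centre-valued index theorem of Phillips and Raeburn.

Let $A$ be a unital $C^*$-algebra with a flow $\alpha$ and a faithful invariant trace $\tau$ taking values in a central subalgebra. To every invertible $a\in A$ we attach a self-adjoint ``partial index operator'' $K(a)\in A''$. Its trace is the winding operator of $a$, and the traces of its negative and positive parts are the centre-valued dimensions of the kernel and cokernel of $T_a$ (Theorem \ref{partial}). Every differentiable $a$ has factorizations $a=a_-ua_+$, with $a_+$ and $a_-^*$ invertible in $H^\infty(\alpha)$ and $u$ unitary, in which $\alpha_t(u)-ue^{2\pi itK(u)}$ is arbitrarily small in $L^2$; here $K(u)$ has the same distribution as $K(a)$. This gives a ``winding'' formula for each of the two dimensions (Theorem \ref{factor}). Under a freeness hypothesis on the flow, $K(a)$ equals the winding operator for generic $a$ (Theorem \ref{stable}). For matrix symbols over an ergodic flow we obtain an exact factorization along almost every orbit, with constant exponents and meromorphic factors of subexponential growth (Theorem \ref{orbit}). The main difficulties are that the operators need not have closed range and that there is no rank on which to induct. On the Kronecker flow, where the index has only countably many values, every real number occurs as a partial index.

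\section{SYMBOLS and their SPECTRAL MEASURES}

\noindent{\bf Objects of Study:} Our data are the $4$-tuples $(A,Z,\tau,\alpha)$ of Phillips and Raeburn \cite{PhR2}. Thus $Z$ is a central unital $C^*$-subalgebra of the unital $C^*$-algebra $A$, the map $\tau:A\to Z$ is a faithful tracial conditional expectation, and $\alpha$ is a continuous $\tau$-preserving action of $\R$ on $A$, with generator $\delta$.

As in \cite{PhR2}, we fix a faithful state $\omega$ on $Z$ and let $\fA$ and $\fZ$ be the weak closures of $A$ and $Z$ in the GNS representation of $\omega\circ\tau$. Then $\tau$ extends to a normal trace $\bar\tau:\fA\to\fZ$, the action $\alpha$ extends to $\fA$ and fixes $\fZ$, and $\omega\circ\tau$ extends to a faithful normal tracial state $\rho=\rho\circ\bar\tau$.

The crossed product $\cM=\fA\rtimes\R$ acts on a Hilbert space $\cH$. It is generated by $\fA$ and unitaries $\lambda_t=e^{2\pi itD}$ with $\lambda_tx\lambda_t^*=\alpha_t(x)$. We put
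$$P_r=1_{[r,\infty)}(D),\qquad P_r^\perp=1-P_r,\qquad T_a=P_0aP_0 .$$
The dual action $\hat\alpha$ has fixed algebra $\fA$ and satisfies $\hat\alpha_q(P_r)=P_{r+q}$. It preserves the dual $\fZ$-trace $\hat\tau$ of \cite[Section 8]{PhR2}, which takes values in the extended positive cone $\hat\fZ_+$. The composite $\Tr=\rho\circ\hat\tau$ is the usual dual trace, and $x\otimes f\mapsto xf(D)$ identifies $L^2(\fA,\rho)\otimes L^2(\R)$ with $L^2(\cM,\Tr)$. We write $\|\cdot\|_2$ for the $L^2$-norm of $\rho$ and $\|\cdot\|_{\Tr}$ for that of $\Tr$.

We shall use the following result.

\begin{thm}[{\cite[Theorems 1.1 and 9.2]{PhR2}}]\label{PR}
The formula $\wind(a)=\frac1{2\pi i}\tau(\delta(a)a^{-1})$ extends from $A^{-1}\cap\dom(\delta)$ to a locally constant map $A^{-1}\to Z_{sa}$. For $a\in A^{-1}\cap\dom(\delta)$, the kernel projections of $T_a$ and $T_a^*$ in $P_0\cM P_0$ satisfy
$$\hat\tau(\ker T_a)-\hat\tau(\ker T_a^*)=-\wind(a).$$
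\end{thm}

\begin{tech}
On the circle, a sufficiently regular invertible matrix function can be written $a=a_-\diag(z^{\kappa_1},\dots,z^{\kappa_n})a_+$ with $a_+^{\pm1}$ analytic inside and $a_-^{\pm1}$ analytic outside \cite{GK}. The kernel and cokernel of $T_a$ then have dimensions $\sum(\kappa_j)_-$ and $\sum(\kappa_j)_+$. The index theorems for flows \cite{CDSS,CMX,Le,PhR1,PhR2,SS} compute the difference of these two numbers.

The obstacle to computing each of them is the factorization. Karlovich and Spitkovsky found invertible almost periodic matrix polynomials with no almost periodic factorization (see \cite{BKS}), and on $\TT^3$ the factorable symbols are not even dense \cite{BRS}. To our knowledge, the literature on flows defines partial indices only for symbols that happen to factor. We reverse the order: we construct the partial indices first, and then use them to factor the symbol.
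\end{tech}

\begin{defn}
Write $\alpha_t=e^{2\pi itD_0}$ on $L^2(\fA,\rho)$. The {\bf spectral measure} of $x\in\fA$ is the $\fZ_+$-valued measure $\Sigma_x$ on $\R$ given by
$$\rho(z\Sigma_x(I))=\|z\,1_I(D_0)x\|_2^2\quad\text{for projections }z\in\fZ .$$
We put $\sigma_x=\rho\circ\Sigma_x$, and we write $\spec(x)$ for the support of $\sigma_x$.
\end{defn}

Thus $\bar\tau(x^*\alpha_t(x))=\int e^{2\pi itp}\,d\Sigma_x(p)$, and $\spec(x)$ is the Arveson spectrum of $x$. For a unitary $u\in\dom(\delta)$ we have $\wind(u)=\int p\,d\Sigma_u(p)$. So we may regard $\int p_+\,d\Sigma_u$ and $\int p_-\,d\Sigma_u$ as the ``forward'' and ``backward'' winding of $u$.

\begin{lemma}\label{HS}
For $x\in\fA$ and intervals $I,J\subseteq\R$,
$$\hat\tau\big(|1_J(D)\,x\,1_I(D)|^2\big)=\int |J\cap(I+p)|\,d\Sigma_x(p).$$
\end{lemma}

\begin{proof}[\bf Proof]
By normality we may take $I$ bounded. Since $\lambda_txf(D)=\alpha_t(x)e^{2\pi itD}f(D)$, left multiplication by $D$ on $L^2(\fA)\otimes L^2(\R)$ is the sum of $D_0$ and multiplication by the variable $q$. Hence $\|1_J(D)x1_I(D)\|_{\Tr}^2$ is the measure of $\{(p,q):q\in I,\ p+q\in J\}$ for $d\sigma_x(p)\,dq$. Now replace $x$ by $zx$ for each projection $z\in\fZ$.
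\end{proof}

Taking $J=\R$ gives $\hat\tau(1_I(D)x^*x1_I(D))=|I|\,\bar\tau(x^*x)$. Taking half-lines shows that, for any $r$,
\begin{equation}\label{spectrum}
\begin{aligned}
\spec(x)\subseteq(-\infty,s]&\iff P_{r+s}\,x\,P_r^\perp=0,\\
\spec(x)\subseteq[s,\infty)&\iff P_{r+s}^\perp\, x\,P_r=0 .
\end{aligned}
\end{equation}
In particular, upper bounds for spectra add under multiplication.

Fix a Schwartz function $\varphi$ of integral $1$ whose Fourier transform is supported in $[-1,1]$. For $x\in A$ and $\ell>0$ put $x_\ell=\int\varphi(t)\alpha_{t/\ell}(x)\,dt$. Then $\spec(x_\ell)\subseteq[-\ell,\ell]$ and $\|x-x_\ell\|\to0$ as $\ell\to\infty$. If $x\in\dom(\delta)$, then $\|x-x_\ell\|=O(1/\ell)$.

\begin{defn}
Let $H^\infty(\alpha)=\{x\in\fA:\spec(x)\subseteq[0,\infty)\}$. We write $G_+$ for the group of invertible elements of this algebra, and $G_-=\{g^*:g\in G_+\}$.
\end{defn}

By (\ref{spectrum}), elements of $G_+$ map each $P_r\cH$ onto itself, and elements of $G_-$ map each $P_r^\perp\cH$ onto itself. The algebra $H^\infty(\alpha)$ is a finite maximal subdiagonal algebra \cite{KT,LM}, so Arveson's factorization theorem applies to it.

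\begin{thm}[{\cite[Theorem 4.2.1]{Arv}}]\label{Arveson}
Every positive invertible element of $\fA$ can be written as $g_+g_+^*$ with $g_+\in G_+$, and also as $g_-g_-^*$ with $g_-\in G_-$.
\end{thm}

\section{The PARTIAL INDEX OPERATOR}

\begin{tech}
The classical partial indices can be recovered from the kernels of the operators $T_{z^{-k}a}$; see for example \cite{FKRS}. Our algebra may contain nothing like $z$, so we move the projection instead of the symbol. The smallest projections of $\fA$ that cover the resulting kernels play the part of the Harder--Narasimhan filtration of a vector bundle \cite{HN}. We show that the trace of the covering projection is the {\bf derivative} of the dimension of the kernel. To do so we count a dimension per unit length in two ways: once by a lattice identity for two chains of projections, and once in the manner of Landau \cite{La}.
\end{tech}

\begin{defn}\label{defE}
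Let $a\in\fA$ be invertible. We regard $T_{a,s}=P_saP_0$ as an operator from $P_0\cH$ to $P_s\cH$, and denote by $N_s\le P_0$ and $C_s\le P_s$ the projections onto the kernels of $T_{a,s}$ and $T_{a,s}^*$. More generally, $N(r,t)\in\cM$ is the projection onto $\{\xi\in P_r\cH:P_ta\xi=0\}$. We put
$$E_s=E_s(a)=\bigvee_{r\in\R}N(r,r+s).$$
\end{defn}

Since $N(r,r+s)=\hat\alpha_r(N_s)$, the projection $E_s$ is fixed by $\hat\alpha$. It is therefore the smallest projection of $\fA$ dominating $N_s$.

\begin{thm}\label{partial}
Let $a\in A^{-1}$. There is a unique self-adjoint $K=K(a)\in\fA$ with $1_{(-\infty,s)}(K)=E_s$ for all $s$. It satisfies $\bar\tau(K)=\wind(a)$ and, for every $s\in\R$,
$$\hat\tau(N_s)=\bar\tau\big((s-K)_+\big),\qquad \hat\tau(C_s)=\bar\tau\big((K-s)_+\big).$$
In particular, $\hat\tau(\ker T_a)=\bar\tau(K_-)$ and $\hat\tau(\ker T_a^*)=\bar\tau(K_+)$.
\end{thm}

We call $K(a)$ the {\bf partial index operator} of $a$. The proof needs two lemmas.

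\begin{lemma}\label{basic}
Let $a\in A^{-1}$.

\noindent(1) There is $L>0$ such that $N_s=0$ for $s\le-L$ and $T_{a,s}$ is onto for $s\ge L$. The same $L$ works for all symbols near $a$.

\noindent(2) If $s<t$, then $N_s\le N_t$ and $\hat\tau(N_t-N_s)\le t-s$.

\noindent(3) $\hat\tau(N_s)-\hat\tau(C_s)=s-\wind(a)$ for all $s$.

\noindent(4) There are numbers $\ep_\ell$, tending to $0$ as $\ell\to\infty$, with $\|P_{t+\ell}N(r,t)\|\le\ep_\ell$ for all $r,t$. If $a\in\dom(\delta)$, then $\ep_\ell=O(1/\ell)$.
\end{lemma}

\begin{proof}[\bf Proof]
(1) Choose $L$ so that $b=(a^{-1})_L$ satisfies $\|1-ab\|<1$ and $\|1-ba\|<1$. These inequalities persist near $a$. If $s\le-L$ and $\xi\in N_s\cH$, then $P_0ba\xi=0$ by (\ref{spectrum}). So $\xi=P_0(1-ba)\xi$, and $\xi=0$. If $s\ge L$, then $bP_s=P_0bP_s$. So $T_{a,s}bP_s=P_sabP_s$, which is invertible on $P_s\cH$.

(2) Consider $Y=(P_s-P_t)aN_t$ as an operator from $N_t\cH$ to $(P_s-P_t)\cH$. Its kernel is $N_s\cH$. Hence $N_t-N_s$ is equivalent to the range projection of $Y$, which lies under a projection of trace $t-s$.

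(3) Take $t>\max(s,L)$ in the last argument. Write $\eta\in P_s\cH$ as $\eta_1+\eta_2$, with $\eta_1\in P_t\cH$ and $\eta_2\in(P_s-P_t)\cH$. Then $T_{a,s}^*\eta=0$ if and only if
$$Y^*\eta_2=0\quad\text{and}\quad T_{a,t}^*\eta_1=-(P_0-N_t)a^*\eta_2 .$$
Since $T_{a,t}$ is onto, the second equation has exactly one solution $\eta_1$ for each $\eta_2$. So $C_s$ is equivalent to the kernel projection of $Y^*$, and $\hat\tau(C_s)=t-s-\hat\tau(N_t-N_s)$. All these traces are bounded by (1) and (2), and we get
$$\hat\tau(N_s)-\hat\tau(C_s)-s=\hat\tau(N_t)-t .$$
The left side is thus independent of $s$. For $a\in\dom(\delta)$ its value at $s=0$ is $-\wind(a)$, by Theorem \ref{PR}. The right side is locally constant in $a$, because the kernel projection of a surjective operator varies norm-continuously. The general case follows by density.

(4) We have $P_{t+\ell}N(r,t)=P_{t+\ell}a^{-1}P_t^\perp aN(r,t)$. By (\ref{spectrum}) we can take $\ep_\ell=\|a\|\,\|a^{-1}-(a^{-1})_\ell\|$.
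\end{proof}

\begin{lemma}\label{derivative}
Let $a\in A^{-1}$, let $z\in\fZ$ be a projection, and put $h(s)=\Tr(zN_s)$. Then $h'(s)=\rho(zE_s)$ wherever $h$ is differentiable.
\end{lemma}

\begin{proof}[\bf Proof]
In this proof $\Tr$ and $\rho$ stand for $\Tr(z\,\cdot)$ and $\rho(z\,\cdot)$. For an interval $I$ put $V_I=\bigvee_{r\in I}N(r,r+s)$.

Fix $\ep>0$ and let $W_m=\bigvee_{j=0}^mN(j\ep,j\ep+s)$. Every $\xi\in W_{m-1}\cH$ satisfies $P_{(m-1)\ep+s}\,a\xi=0$. Therefore
$$W_{m-1}\wedge N(m\ep,m\ep+s)\le N(m\ep,(m-1)\ep+s).$$
The reverse inequality is clear, and the right side has trace $h(s-\ep)$. By the parallelogram law and induction,
$$\Tr(W_m)=h(s)+m\big(h(s)-h(s-\ep)\big).$$
Take $m=2^k$ and $\ep=2^{-k}R$. Since $r\mapsto\hat\alpha_r(N_s)$ is strongly continuous, these projections increase to $V_{[0,R]}$ as $k\to\infty$. Hence
\begin{equation}\label{count}
\Tr(V_{[0,R]})=h(s)+Rh'(s).
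\end{equation}

We now estimate the same trace using the spectral projections of $D$. Let $\chi_j=1_{[j,j+1)}(D)$, and let $m$ and $R>2m$ be positive integers. If $m\le j\le R-m$, then $V_{[0,R]}\ge\hat\alpha_j(V_{[-m,m]})$. So
$$\Tr(V_{[0,R]})\ge\sum_{j=m}^{R-m}\Tr(\chi_jV_{[0,R]}\chi_j)\ge(R-2m)\Tr(\chi_0V_{[-m,m]}\chi_0).$$
Divide by $R$, let $R\to\infty$, and then let $m\to\infty$. By (\ref{count}) we obtain $h'(s)\ge\Tr(\chi_0E_s\chi_0)=\rho(E_s)$.

For the other inequality, note that $V=V_{[0,R]}$ lies under both $E_s$ and $N(0,R+s)$. With $R'=R+s+\ell>0$, Lemma \ref{basic}(4) gives
$$\Tr(V)=\Tr\big(V1_{[0,R')}(D)V\big)+\Tr(VP_{R'}V)\le R'\rho(E_s)+\ep_\ell^2\Tr(V).$$
Dividing by $R$ and letting $R\to\infty$ yields $(1-\ep_\ell^2)h'(s)\le\rho(E_s)$. Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{partial}]
By Lemma \ref{basic}(2), the family $N_s$ is increasing and left-continuous, and hence so is $E_s$. For $s\le-L$ we have $E_s=0$. For $s>L$ we have $\Tr(N_s)=s-\rho(\wind(a))$, so $\rho(E_s)=1$ by Lemma \ref{derivative}, and $E_s=1$. Thus $\{E_s\}$ is the spectral resolution of a unique self-adjoint $K\in\fA$, with $\|K\|\le L$.

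Each function $h$ in Lemma \ref{derivative} is Lipschitz, so
$$\Tr(zN_s)=\int_{-\infty}^s\rho(zE_r)\,dr=\rho\big(z(s-K)_+\big).$$
Since $z$ is arbitrary, $\hat\tau(N_s)=\bar\tau((s-K)_+)$. Comparison with Lemma \ref{basic}(3) for $s>L$ gives $\bar\tau(K)=\wind(a)$. The same identity for general $s$ then gives the formula for $\hat\tau(C_s)$.
\end{proof}

The construction is unaffected, up to equivalence, by analytic factors. This allows us to define $K$ for some symbols outside $A$.

\begin{prop}\label{invariance}
Let $a\in A^{-1}$ and $a'=g_-^{-1}ag_+$, with $g_\pm\in G_\pm$. The projections $N_s$ and $C_s$ of $a'$ are equivalent in $\cM$ to those of $a$. Moreover,
$$E_s(a')\cH=g_+^{-1}E_s(a)\cH .$$
So $E_s(a')$ is equivalent in $\fA$ to $E_s(a)$, and $\{E_s(a')\}$ is the spectral resolution of a self-adjoint $K(a')\in\fA$.
\end{prop}

\begin{proof}[\bf Proof]
We have $T_{a',s}=(P_sg_-^{-1}P_s)\,T_{a,s}\,(P_0g_+P_0)$, and the outer factors are invertible on $P_s\cH$ and $P_0\cH$. This proves the first claim. Likewise, $g_+^{-1}$ carries the range of each $N(r,t)$ for $a$ onto the corresponding range for $a'$. Now take closed spans.
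\end{proof}

\section{The FACTORIZATION THEOREM}

The classical middle factor $u=\diag(z^{\kappa_j})$ is a unitary satisfying $\alpha_t(u)=ue^{2\pi itK}$, where $K=\diag(\kappa_j)$. A general flow need not have the required eigenvalues, so we cannot expect to solve this equation exactly; see Example 2 of Section 6. We show that it can always be solved to arbitrary accuracy, with the correct $K$. Let $\cU(a)$ denote the set of unitaries in $G_-aG_+$.

\begin{thm}\label{factor}
Let $a\in A^{-1}\cap\dom(\delta)$.

\noindent(1) There are factorizations
$$a=a_-^{(k)}\,u_k\,a_+^{(k)},\qquad a_\pm^{(k)}\in G_\pm,\quad u_k\text{ unitary},$$
such that
$$\lim_{k\to\infty}\big\|\alpha_t(u_k)-u_k\,e^{2\pi itK(u_k)}\big\|_2=0\quad\text{for every }t\in\R .$$

\noindent(2) For every $s\in\R$, with infima taken in $\hat\fZ_+$,
$$\hat\tau(N_s)=\inf_{u\in\cU(a)}\int(s-p)_+\,d\Sigma_u(p),\qquad
\hat\tau(C_s)=\inf_{u\in\cU(a)}\int(p-s)_+\,d\Sigma_u(p).$$

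\noindent(3) A unitary $u\in\cU(a)$ attains these infima for all $s$ if and only if there is a self-adjoint $K'\in\fA$ with $\alpha_t(u)=ue^{2\pi itK'}$ for all $t$. In that case $K'=K(u)$.
\end{thm}

At $s=0$, part (2) says that the dimension of the kernel of $T_a$ is exactly the backward winding that analytic factors cannot remove. The dimension of the cokernel is the forward winding that they cannot remove.

\begin{tech}
The model for this statement is the theory of bundles on a compact Riemann surface, where the Harder--Narasimhan type is the sharp lower bound for curvature \cite{AB,Don}; for loops see \cite[Chapter 8]{PS}. The compactness and induction on rank used there are not available to us. Instead we write down nearly optimal metrics. As with Bergman metrics in complex geometry (cf.\ \cite{W}), they are built from holomorphic sections. We average each kernel projection $N_s$ over the dual action, add finitely many of the averages with rapidly decreasing weights, and apply Theorem \ref{Arveson} to the sum.
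\end{tech}

Throughout this section $a\in A^{-1}\cap\dom(\delta)$, and $K$, $E_s$, $N_s$, $C_s$ and $L$ refer to $a$. We begin with the lower bound.

\begin{lemma}\label{excess}
For $u\in\cU(a)$ and $s\in\R$ there is $S_u(s)\in\hat\fZ_+$ with
$$\int(s-p)_+\,d\Sigma_u=\hat\tau(N_s)+S_u(s),\qquad\int(p-s)_+\,d\Sigma_u=\hat\tau(C_s)+S_u(s).$$
We have $S_u(s)=0$ exactly when $T_{u,s}$ is a partial isometry. If $\int p_+\,d\sigma_u<\infty$, then $\sigma_u$ has a finite first moment and its mean is $\rho(K)$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $T=T_{u,s}$ have polar decomposition $v|T|$. By Lemma \ref{HS}, the two integrals are $\hat\tau(P_0-T^*T)$ and $\hat\tau(P_s-TT^*)$. Now
\begin{align*}
P_0-T^*T&=(P_0-v^*v)+(v^*v-|T|^2),\\
P_s-TT^*&=(P_s-vv^*)+v(v^*v-|T|^2)v^* .
\end{align*}
By Proposition \ref{invariance}, the formulas hold with $S_u(s)=\hat\tau(v^*v-|T|^2)$. For the last statement, apply $\rho$ at $s=0$. The second formula shows that $\rho(S_u(0))$ is finite, so we may subtract and use Theorem \ref{partial}.
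\end{proof}

\begin{lemma}\label{Bergman}
The integral $B_s=\int_\R N(r,r+s)\,dr$ converges strongly to a positive element of $\fA$. Its support projection is $E_s$, and $\spec(aB_s)\subseteq(-\infty,s]$.
\end{lemma}

\begin{proof}[\bf Proof]
For $\xi\in N_s\cH$, Lemma \ref{basic}(4) gives
\begin{equation}\label{regular}
\|(1+|D|)^{3/4}\xi\|^2=\|\xi\|^2+\tfrac32\int_0^\infty(1+r)^{1/2}\|P_r\xi\|^2\,dr\le c\,\|\xi\|^2,
\end{equation}
with $c$ independent of $\xi$. Hence $N_s\le c(1+|D|)^{-3/2}$, and
$$\int\hat\alpha_r(N_s)\,dr\le c\int(1+|r|)^{-3/2}\,dr<\infty .$$
So $B_s$ is bounded. It is fixed by $\hat\alpha$, and therefore lies in $\fA$. By strong continuity of the integrand, $B_s\xi=0$ if and only if $N(r,r+s)\xi=0$ for all $r$. So its support is $E_s$.

Finally, $P_saN(r,r+s)=0$ when $r\le0$, while $N(r,r+s)P_0^\perp=0$ when $r\ge0$. Thus $P_saB_sP_0^\perp=0$, and (\ref{spectrum}) applies.
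\end{proof}

We write $F(s)=\rho(E_s)$ and $\Pi_s=1_{(-\infty,s]}(D_0)$. For a unitary $u$ we write $F_u(s)=\sigma_u((-\infty,s])=\|\Pi_su\|_2^2$.

\begin{lemma}\label{construction}
Given $s_1<\dots<s_m$ and $\gamma>0$, there is $u\in\cU(a)$ such that:

\noindent(1) for each $j$ we have $F_u(s_j)\ge F(s_j)-\gamma$ and
$$\|\Pi_{s_j}u-uE_{s_j}(u)\|_2\le\big(F_u(s_j)-F(s_j)+\gamma\big)^{1/2}+\gamma^{1/2};$$

\noindent(2) for $s\ge s_m$ we have $\int(p-s)_+\,d\sigma_u\le\|a^{-1}\|^2\int(p-s)_+\,d\sigma_a$.
\end{lemma}

\begin{proof}[\bf Proof]
We choose positive numbers $\eta_1,\dots,\eta_m,\eta$ in that order, and put
$$Q_j=\sum_{i\le j}\eta_iB_{s_i},\qquad Q=Q_m+\eta1 .$$
The support of $Q_j$ is $E_{s_j}$. So once $Q_j$ is fixed, there is $c_j>0$ with $\rho((Q_j+c_j)^{-1}Q_j)\ge F(s_j)-\gamma$. We make all later weights so small that $\|Q-Q_j\|\le c_j$. Then $Q^{-1}\ge(Q_j+c_j)^{-1}$, and
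\begin{equation}\label{weights}
\rho(Q^{-1}Q_j)\ge F(s_j)-\gamma\qquad(1\le j\le m).
\end{equation}

By Theorem \ref{Arveson}, $Q=g_+g_+^*$ and $aQa^*=g_-g_-^*$ with $g_\pm\in G_\pm$. Put
$$u=g_-^{-1}ag_+,\qquad y_j=g_+^{-1}Q_j(g_+^*)^{-1}.$$
Then $u$ is invertible and $uu^*=1$, so $u\in\cU(a)$. Also $0\le y_j\le1$. By Proposition \ref{invariance}, the support of $y_j$ is $E_{s_j}(u)$, which has trace $F(s_j)$. Since $\rho(y_j)=\rho(Q^{-1}Q_j)$, inequality (\ref{weights}) gives
\begin{equation}\label{nearproj}
\|E_{s_j}(u)-y_j\|_2^2\le\rho(E_{s_j}(u)-y_j)\le\gamma .
\end{equation}

The point of the construction is the identity
$$uy_j=g_-^{-1}\,(aQ_j)\,(g_+^*)^{-1}.$$
The outer factors lie in $G_-$, and $\spec(aQ_j)\subseteq(-\infty,s_j]$ by Lemma \ref{Bergman}. Hence $\spec(uy_j)\subseteq(-\infty,s_j]$; that is, $uy_j$ is in the range of $\Pi_{s_j}$. By Pythagoras' theorem,
\begin{align*}
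1-F_u(s_j)+\|\Pi_{s_j}u-uy_j\|_2^2&=\|u-uy_j\|_2^2\\
&\le\rho(1-y_j)\le1-F(s_j)+\gamma .
\end{align*}
Together with (\ref{nearproj}), this proves (1).

For (2), note that $u=uy_m+\eta\,g_-^{-1}a(g_+^*)^{-1}$. If $s\ge s_m$, then (\ref{spectrum}) gives
$$P_suP_0^\perp=\eta\,(P_sg_-^{-1})\,(P_saP_0^\perp)\,\big((g_+^*)^{-1}P_0^\perp\big).$$
Now $\|g_+^{-1}\|^2=\|Q^{-1}\|\le\eta^{-1}$, and similarly $\|g_-^{-1}\|^2\le\eta^{-1}\|a^{-1}\|^2$. So $\|P_suP_0^\perp\|_{\Tr}\le\|a^{-1}\|\,\|P_saP_0^\perp\|_{\Tr}$. By Lemma \ref{HS} this is (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{factor}]
Choose an increasing sequence of finite sets $J_k\subseteq[-L-1,L+1]$, consisting of continuity points of $F$, whose union $J$ is dense in that interval. Apply Lemma \ref{construction} to $J_k$ with $\gamma=1/k$ to obtain $u_k$, and write $F_k=F_{u_k}$. We claim that
\begin{equation}\label{L1}
\int_\R|F_k(s)-F(s)|\,ds\longrightarrow0 .
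\end{equation}

By Lemma \ref{construction}(1), $\liminf F_k(s)\ge F(s)$ for $s\in J$. The same holds for all real $s$, since $F_k$ is increasing and $F$ is left-continuous, equal to $0$ on $(-\infty,-L]$, and equal to $1$ on $(L,\infty)$. So $(F-F_k)_+$ tends to $0$ pointwise, and it vanishes on $(-\infty,-L]$. For $s\ge L+1$,
$$\int_s^\infty(1-F_k(r))\,dr=\int(p-s)_+\,d\sigma_{u_k}\le\|a^{-1}\|^2\int(p-s)_+\,d\sigma_a .$$
As $a\in\dom(\delta)$, the measure $\sigma_a$ has a finite second moment. So the right side is finite and tends to $0$ as $s\to\infty$. Hence $\int(F-F_k)_+\to0$. By Lemma \ref{excess}, the mean of $\sigma_{u_k}$ is $\rho(K)$, which says that $\int(F-F_k)=0$. This proves (\ref{L1}).

(1) By (\ref{L1}) and monotonicity, $F_k\to F$ at each continuity point of $F$. For $s\in J$, Lemma \ref{construction}(1) now gives $\|\Pi_su_k-u_kE_s(u_k)\|_2\to0$. Such an $s$ is not an eigenvalue of $K(u_k)$. So
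$$\|f(D_0)u_k-u_kf(K(u_k))\|_2\to0$$
for every $f$ in the span of $1$ and the functions $1_{(-\infty,s]}$, $s\in J$. On $[-L-1,L+1]$, the function $p\mapsto e^{2\pi itp}$ is a uniform limit of such functions $f$ with $|f|\le1$ on $\R$. This interval contains the spectrum of $K(u_k)$, and the $\sigma_{u_k}$-measure of its complement tends to $0$. Part (1) follows.

(2) We have $\rho(S_{u_k}(s))=\int_{-\infty}^s(F_k-F)\to0$. Since $\rho$ is faithful, $\inf_uS_u(s)=0$. Now use Lemma \ref{excess}.

(3) Suppose $\alpha_t(u)=ue^{2\pi itK'}$, where $K'$ is self-adjoint and affiliated with $\fA$. Then $e^{2\pi itK'}\lambda_t=u^*\lambda_tu$ is a one-parameter group, so $K'$ commutes with every $\lambda_t$. Hence $u^*P_su=1_{[s,\infty)}(D+K')$ commutes with $P_0$. Thus $T_{u,s}$ is a partial isometry, and $S_u(s)=0$. Also, the projection $N(r,r+s)$ of $u$ is the joint spectral projection for $r\le D<r+s-K'$. Its supremum over $r$ is $1_{(-\infty,s)}(K')$, so $K'=K(u)$.

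Conversely, suppose $S_u(s)=0$ for all $s$. Then $P_0u^*P_suP_0$ is a projection, so $P_0$ commutes with $u^*P_su$. Applying $\hat\alpha$, we see that $D$ and $u^*Du$ have commuting spectral projections. Therefore $u^*\alpha_t(u)=(u^*\lambda_tu)\lambda_t^*$ is a strongly continuous one-parameter unitary group in $\fA$. By the previous paragraph it equals $e^{2\pi itK(u)}$.
\end{proof}

The operator $K(a)$ need not be fixed by the flow, but its distribution is.

\begin{cor}\label{central}
Let $\natural$ be the canonical trace of $\fA$ onto its whole centre. If $a\in A^{-1}\cap\dom(\delta)$, then each $E_s^\natural$ is fixed by $\alpha$. In particular, so is the central support of $E_s$.
\end{cor}

\begin{proof}[\bf Proof]
Put $K_k=K(u_k)$. Computing $\alpha_{r+t}(u_k)=\alpha_r(\alpha_t(u_k))$ in two ways by Theorem \ref{factor}(1), we find that $\|\alpha_r(e^{2\pi itK_k})-e^{2\pi itK_k}\|_2\to0$. The map $\natural$ commutes with $\alpha$ and is contractive for $\|\cdot\|_2$. By Proposition \ref{invariance}, $(e^{2\pi itK_k})^\natural=(e^{2\pi itK})^\natural$. So this element is fixed by $\alpha$ for every $t$, and the result follows from the normality of $\natural$.
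\end{proof}

\section{STABILITY of the PARTIAL INDICES}

On the circle, the partial indices of a generic symbol differ by at most $1$. This is the stability theorem of Gohberg and Krein \cite{GK} and Bojarski \cite{Bo}. For a sufficiently free flow the generic partial indices are all equal.

\begin{thm}\label{stable}
(1) For each $s$, the function $a\mapsto\rho((s-K(a))_+)$ is upper semicontinuous on $A^{-1}$.

\noindent(2) Suppose that $\fA'\cap\cM\subseteq\fA$, and that $\fZ$ contains every $\alpha$-fixed central element of $\fA$. Then
$$\mathcal G=\{a\in A^{-1}:K(a)=\wind(a)\}$$
is a dense $G_\delta$ in $A^{-1}$. For $a\in\mathcal G$,
$$\hat\tau(\ker T_a)=\wind(a)_-,\qquad\hat\tau(\ker T_a^*)=\wind(a)_+ .$$
\end{thm}

Since $T_{a,s}$ need not have closed range, we perturb its kernel in the trace norm $\|\cdot\|_{\Tr}$.

\begin{lemma}\label{perturb}
Fix $s$, and let $N$ and $N'$ be the kernel projections of $T_{a,s}$ and $T_{a',s}$. As $a'\to a$ in $A^{-1}$,
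$$\|N'-N\|_{\Tr}^2=\Tr(N)-\Tr(N')+o(1).$$
\end{lemma}

\begin{proof}[\bf Proof]
The error term is exactly $2\Tr(N'(P_0-N)N')$. Write $T=T_{a,s}$. Since $\|TN'\|\le\|a-a'\|$, for each $\gamma>0$ we have
$$\Tr(N'(P_0-N)N')\le\Tr\big(1_{(0,\gamma)}(|T|)\big)+\gamma^{-2}\|a-a'\|^2\Tr(N').$$
By Lemma \ref{basic}, $\Tr(N')$ stays bounded. For $t\ge\max(s,L)$ the operator $T_{a,t}=P_tT$ is onto, so $T$ is bounded below on $(P_0-N_t)\cH$. For small $\gamma$ we therefore have $1_{(0,\gamma)}(|T|)\wedge(P_0-N_t)=0$, and so $\Tr(1_{(0,\gamma)}(|T|))\le\Tr(N_t)<\infty$. By normality this trace tends to $0$ with $\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
Write $h_a(s)=\Tr(N_s)=\rho((s-K(a))_+)$. Part (1) follows from the lemma, because its left side is nonnegative.

For (2), write $w=\wind(a)$. By Lemma \ref{basic}(3), $\hat\tau(N_s)\ge(s-w)_+$. Since $w=\bar\tau(K(a))$, integration gives
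$$2\int_\R\big[h_a(s)-\rho((s-w)_+)\big]\,ds=\rho(K(a)^2)-\rho(w^2)=\|K(a)-w\|_2^2 .$$
The integrand is nonnegative and continuous in $s$. It is upper semicontinuous in $a$, as $w$ is locally constant. So $\mathcal G$ is the set where it vanishes for all rational $s$, and this is a $G_\delta$.

With the graph norm, $A^{-1}\cap\dom(\delta)$ is an open subset of a Banach space. By Baire's theorem, the upper semicontinuous functions $a\mapsto h_a(s)$, for rational $s$, have a dense set of common continuity points there. These points are norm-dense in $A^{-1}$, so it suffices to show that each of them lies in $\mathcal G$.

Let $a$ be such a point, let $s$ be rational, and let $x\in\dom(\delta)$. For small $\ep\ne0$, let $N^\ep$ be the kernel projection of $T_{a+\ep x,s}$. Since $C_sT_{a,s}=0$, we have $C_sxN^\ep=0$. By Lemma \ref{perturb} and the choice of $a$, $\|N^\ep-N_s\|_{\Tr}\to0$. Hence $C_sxN_s=0$, and by weak density $C_s\fA N_s=0$.

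Let $z=\bigvee vN_sv^*$, where $v$ runs over the unitaries of $\fA$. Then $z\in\fA'\cap\cM$, so $z$ is a central projection of $\fA$. It is the smallest one dominating $N_s$, and so it is the central support of $E_s$. By Corollary \ref{central}, $z\in\fZ$. As $N_s\le z$ and $C_s\le1-z$, we get $\hat\tau(N_s)\hat\tau(C_s)=0$. Their difference is $s-w$, so $\hat\tau(N_s)=(s-w)_+$. Thus $a\in\mathcal G$. The final formulas follow from Theorem \ref{partial}.
\end{proof}

\section{FACTORIZATION along the ORBITS of an ERGODIC FLOW}

In this section $X$ is a compact metric space with a continuous flow $(x,t)\mapsto x+t$ and an ergodic invariant probability measure of full support. We take $A=M_n(C(X))$, $Z=\C$ and $\alpha_t(a)(x)=a(x+t)$. The trace $\tau$ is the integral of the normalized matrix trace. We write $a_x(t)=a(x+t)$ and $e_\beta(z)=e^{2\pi i\beta z}$. Almost periodic matrix functions fit into this setting by way of their hulls.

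\begin{tech}
Floquet theory fails for almost periodic differential equations. Oseledets' theorem \cite{O} recovers the exponents along almost every orbit by allowing changes of variable that grow subexponentially. We show that the same concession restores the Gohberg--Krein factorization. Theorem \ref{partial} supplies factors with an arbitrarily small exponential loss. We remove the loss by a Mittag-Leffler argument, using weighted Cauchy kernels of the kind found in \cite{BA}.
\end{tech}

\begin{defn}
A function on $\C$, or on the closed upper or lower half-plane, is {\bf subexponential} if it is continuous, holomorphic in the interior, and $O(e^{\ep|z|})$ for every $\ep>0$. We write $\cR_+$ (respectively, $\cR_-$) for the ring of quotients $g/\Delta$, where $g$ is subexponential on the upper (respectively, lower) half-plane and $\Delta\not\equiv0$ is subexponential on $\C$.
\end{defn}

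By Jensen's formula, a function in $\cR_\pm$ has only $o(R)$ poles in $|z|\le R$.

\begin{thm}\label{orbit}
Let $a\in A^{-1}$.

\noindent(1) The eigenvalues $\kappa_1\le\dots\le\kappa_n$ of the matrix $K(a)(x)$ are almost everywhere constant. Consequently
$$\hat\tau(\ker T_a)=\frac1n\sum_j(\kappa_j)_-,\qquad\hat\tau(\ker T_a^*)=\frac1n\sum_j(\kappa_j)_+ .$$

\noindent(2) If $a\in\dom(\delta)$, then for almost every $x$ there are $a_\pm\in GL_n(\cR_\pm)$ such that, for real $t$ outside a discrete set,
$$a(x+t)=a_-(t)\,\diag(e^{2\pi i\kappa_1t},\dots,e^{2\pi i\kappa_nt})\,a_+(t).$$

\noindent(3) Any two factorizations of this form of the same matrix function have the same exponents, up to order.
\end{thm}

We first isolate the complex analysis. For a continuous function $b:\R\to GL_n(\C)$, let $\cB(b,\kappa,\ep)$ be the space of pairs $f=(f_+,f_-)$ of $\C^n$-valued functions, continuous on the closed upper and lower half-planes and holomorphic inside, such that
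$$bf_+=e_\kappa f_-\ \text{ on }\R,\qquad\|f\|_\ep:=\sup_{\pm,z}|f_\pm(z)|e^{-\ep|z|}<\infty .$$
This is a Banach space. We say that $b$ is {\bf nearly factorable} with exponents $\kappa_1,\dots,\kappa_n$ if, for every $\gamma>0$, there are
\begin{equation}\label{frame}
f_j\in\cB(b,\kappa_j,\gamma)\quad(1\le j\le n),\qquad d\in\cB\big((\det b)^{-1},-\textstyle\sum\kappa_j,\gamma\big),
\end{equation}
such that $\Delta=d_\pm\det[f_{1\pm},\dots,f_{n\pm}]$ is not identically zero. The two expressions for $\Delta$ agree on $\R$. So $\Delta$ is entire by Morera's theorem, and it is $O(e^{(n+1)\gamma|z|})$.

\begin{lemma}\label{Runge}
Let $b$ be nearly factorable and let $\kappa\in\R$. There is $\ep_0>0$ such that, whenever $0<\ep'<\ep<\ep_0$, every $f\in\cB(b,\kappa,\ep)$ is a $\|\cdot\|_{5\ep}$-limit of elements of $\cB(b,\kappa,\ep')$.
\end{lemma}

\begin{proof}[\bf Proof]
Put $\beta_j=\kappa-\kappa_j$, and take $\ep_0$ smaller than every nonzero $|\beta_j|$. Choose $f_j$ and $d$ as in (\ref{frame}), with $101(n+1)\gamma\le\ep'$. For a scalar function $\phi$ on $\C$ we write
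$$\phi\cdot f_j=(\phi f_{j+},\ \phi\,e_{-\beta_j}f_{j-}).$$
This pair satisfies the same boundary relation as $f$. Let $\psi_j(z)=2\pi\beta_j\max(0,-\operatorname{Im}z)$, so that $|e_{\beta_j}|=e^{\psi_j}$ on the lower half-plane.

{\bf Step 1: Cramer's rule.} Define $\Delta_j$ as we defined $\Delta$, but with $f$ in place of $f_j$ and with an extra factor $e_{\beta_j}$ on the lower half-plane. Again the two expressions agree on $\R$. So $\Delta_j$ is entire, and it is $O(e^{\psi_j(z)+(\ep+n\gamma)|z|})$. If $\beta_j<0$, then $\Delta_j(iy)\Delta_j(-iy)=O(e^{(4\ep+2\pi\beta_j)y})$ as $y\to+\infty$, and $\Delta_j=0$ by Theorem A1 of the Appendix. From now on $j$ runs only over the indices with $\beta_j\ge0$. Cramer's rule gives
$$f=\sum_j\phi_j\cdot f_j,\qquad\phi_j=\Delta_j/\Delta .$$
By Theorem A2, for each large $R$ there is a Borel set $I_R\subseteq[R/2,R]$ with $|I_R|\ge R/4$ such that
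\begin{equation}\label{circles}
|\phi_j(w)|\le c\,e^{\psi_j(w)+2\ep|w|}\quad\text{when }|w|\in I_R .
\end{equation}
Here $c$ is independent of $R$.

{\bf Step 2: Cutting off.} Let $\chi(w)=|I_R\cap[|w|,\infty)|/|I_R|$. This Lipschitz function is $1$ for $|w|\le R/2$ and $0$ for $|w|\ge R$. Almost everywhere, $|\bar\partial\chi|\le2/R$, and $\bar\partial\chi(w)=0$ unless $|w|\in I_R$. Put
$$\zeta_j(w)=3\ep\,\bar w/|w|+2\pi i\beta_j1_{\{\operatorname{Im}w<0\}} .$$
Then $\operatorname{Re}(\zeta_j(w)z)\le\psi_j(z)+3\ep|z|$ for all $z$, with equality at $z=w$. With $dA$ denoting area measure, define
$$v_j(z)=\frac1\pi\int_\C\frac{e^{\zeta_j(w)(z-w)}}{z-w}\,\phi_j(w)\,\bar\partial\chi(w)\,dA(w).$$
Since $\int_{|w|\le R}|z-w|^{-1}dA(w)\le2\pi R$, estimate (\ref{circles}) gives
$$|v_j(z)|\le4c\,e^{-\ep R/2}\,e^{\psi_j(z)+3\ep|z|}.$$
Hence $f^R=\chi f-\sum_jv_j\cdot f_j$ tends to $f$ in $\|\cdot\|_{5\ep}$ as $R\to\infty$. It remains to approximate $f^R$ for fixed $R$.

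{\bf Step 3: Lowering the growth.} The identity
$$\frac{e^{\zeta(z-w)}}{z-w}=\frac1{z-w}+\int_0^1\zeta e^{\theta\zeta(z-w)}\,d\theta$$
splits $v_j$ as $v_j^0+m_j$. Here $v_j^0$ is the Cauchy transform of the bounded, compactly supported function $\phi_j\bar\partial\chi$. So it is bounded and continuous, and $\bar\partial v_j^0=\phi_j\bar\partial\chi$. In each open half-plane,
$$\bar\partial\Big(\chi f-\sum_jv_j^0\cdot f_j\Big)=\Big(f-\sum_j\phi_j\cdot f_j\Big)\bar\partial\chi=0 .$$
By Weyl's lemma, $\chi f-\sum v_j^0\cdot f_j$ is holomorphic there. It is $O(e^{\gamma|z|})$, so it belongs to $\cB(b,\kappa,\ep')$.

The function $m_j$ is an integral, against a finite measure, of functions $e_\beta(z)e^{\zeta'z}$ with $0\le\beta\le\beta_j$ and $|\zeta'|\le3\ep$. Replace each $e^{\zeta'z}$ by its Taylor polynomial of degree $l$. This gives an entire function $m_{j,l}=O((1+|z|)^le^{\psi_j(z)})$, so that $m_{j,l}\cdot f_j\in\cB(b,\kappa,\ep')$. The Taylor remainder is at most $(3/4)^le^{4\ep|z|}$. Therefore $\|(m_j-m_{j,l})\cdot f_j\|_{5\ep}\to0$ as $l\to\infty$.
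\end{proof}

\begin{prop}\label{exact}
If $b$ is nearly factorable with exponents $\kappa_1,\dots,\kappa_n$, then $b=b_-\diag(e_{\kappa_j})b_+$ for some $b_\pm\in GL_n(\cR_\pm)$.
\end{prop}

\begin{proof}[\bf Proof]
Let $\ep$ be small, let $f^{(0)}\in\cB(b,\kappa,\ep)$, and let $\eta>0$. By Lemma \ref{Runge} we can choose $f^{(k)}\in\cB(b,\kappa,2^{-k}\ep)$ inductively so that
$$\|f^{(k+1)}-f^{(k)}\|_{5\cdot2^{-k}\ep}\le2^{-k-1}\eta .$$
The norms $\|\cdot\|_\ep$ increase as $\ep$ decreases. So for each $l$, the tail of this sequence is Cauchy in $\cB(b,\kappa,5\cdot2^{-l}\ep)$. The limit is subexponential, and it is within $\eta$ of $f^{(0)}$ in $\|\cdot\|_{5\ep}$.

Apply this to each $f_j$ in (\ref{frame}), with $\gamma$ small. It applies to $d$ as well, since $d$ and $\det[f_1,\dots,f_n]$ show that the scalar function $(\det b)^{-1}$ is nearly factorable. If $\eta$ is small enough, $\Delta$ remains nonzero at some chosen point. We may therefore assume that $d$ and all the $f_j$ are subexponential, and then so is $\Delta$.

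Put $\Phi_\pm=[f_{1\pm},\dots,f_{n\pm}]$. Then $b\Phi_+=\Phi_-\diag(e_{\kappa_j})$ on $\R$, and $\Phi_\pm^{-1}=d_\pm\operatorname{adj}(\Phi_\pm)/\Delta$ has entries in $\cR_\pm$. Take $b_-=\Phi_-$ and $b_+=\Phi_+^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{orbit}]
(1) Represent $\cM$ on $\int_X^\oplus L^2(\R,\C^n)$, with $a$ acting on the fibre at $x$ as multiplication by $a_x$, and with $(\lambda_t\xi)(r)=\xi(r+t)$. All of $\cM$ is decomposable. On each fibre, $P_r$ projects onto $e_rH^2$, where $H^2$ is the Hardy space of the upper half-plane. The fibre of $N(r,r+s)$ therefore projects onto $e_r\cN_s(x)$, where
$$\cN_s(x)=\{\xi\in H^2:a_x\xi\in e_s\overline{H^2}\}.$$

Rational $r$ suffice in the definition of $E_s$. So for almost every $x$ and all rational $s$, multiplication by $E_s(x+t)$ is the projection onto the closed span of the spaces $e_r\cN_s(x)$. Let $\xi_1,\xi_2,\dots$ be dense in $\cN_s(x)$. That span is invariant under $L^\infty(\R)$, so it consists of the $L^2$-functions whose value at almost every $t$ lies in the span of the $\xi_i(t)$. Each minor of $[\xi_1,\xi_2,\dots]$ is in the Nevanlinna class, so it is either identically zero or nonzero almost everywhere. Hence, for almost every $t$, the rank of $E_s(x+t)$ is the dimension of the span of $\cN_s(x)$ over the meromorphic functions. In particular it does not depend on $t$. By ergodicity the rank of $E_s$ is almost everywhere constant, and (1) follows from Theorem \ref{partial}.

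(2) Fix a typical $x$ and let $\gamma>0$. Choose rational $s_j\in(\kappa_j,\kappa_j+\gamma/2\pi)$. Since $E_{s_j}$ has rank at least $j$, we can successively choose $\xi_j\in\cN_{s_j}(x)$ with $\det[\xi_1,\dots,\xi_n]\not\equiv0$. Estimate (\ref{regular}) holds in almost every fibre. It shows that $\xi_j$ has an integrable Fourier transform, and so is bounded and continuous. The Poisson extensions of $\xi_j$ to the upper half-plane and of $e_{-s_j}a_x\xi_j$ to the lower half-plane are then bounded, holomorphic, and continuous up to $\R$. Hence
$$f_j=(\xi_j,\ e_{-\kappa_j}a_x\xi_j)\in\cB(a_x,\kappa_j,\gamma).$$

The scalar symbol $(\det a)^{-1}$ has winding number $-n\wind(a)=-\sum\kappa_j$. By Theorem \ref{partial} and part (1), this is its only partial index. So the same argument produces a nonzero $d$ as in (\ref{frame}). Thus $a_x$ is nearly factorable, and Proposition \ref{exact} applies.

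(3) We follow the classical argument. Suppose $a_-\diag(e_{\kappa_j})a_+=b_-\diag(e_{\kappa'_j})b_+$, with both lists in increasing order. Put $M_+=b_+a_+^{-1}$ and $M_-=b_-^{-1}a_-$. Then $(M_+)_{ij}=e_{\kappa_j-\kappa'_i}(M_-)_{ij}$ on $\R$. After we clear denominators, the two sides define an entire function of exponential type. By Theorem A1 it vanishes if $\kappa_j<\kappa'_i$. If $\kappa_k<\kappa_k'$ for some $k$, then $(M_+)_{ij}=0$ whenever $j\le k\le i$, and so $\det M_+=0$. This is impossible. By symmetry the two lists agree.
\end{proof}

\begin{rem*}
Theorems \ref{factor} and \ref{orbit} make different concessions. In the first, the analytic factors are bounded and belong to $\fA$, but the middle factor is only approximately an exponential. In the second, the middle factor is exact, but the other factors may grow, may have sparse poles, and need not come from functions on $X$. We make no claim about the exceptional null set of orbits.
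\end{rem*}

\section{EXAMPLES}

{\bf 1. Factorable symbols.} In the setting of Section 5, suppose $a=a_-ua_+$ with $a_\pm\in G_\pm$, where $u$ is a diagonal matrix of unimodular eigenfunctions with frequencies $\kappa_j$. The calculation in the proof of Theorem \ref{factor}(3) gives $K(u)=\diag(\kappa_j)$. By Proposition \ref{invariance}, the eigenvalues of $K(a)$ are the $\kappa_j$. So our partial indices agree with those of \cite{GK} on the circle, and with those of any almost periodic factorization \cite{BKS}.

{\bf 2. Kronecker flow: every real number is a partial index.} Let $X=\TT^2$, with flow $(z,w)+t=(e^{2\pi it}z,e^{2\pi i\mu t}w)$ and $\mu$ irrational. For $\gamma=k+l\mu$ in $\Gamma=\ZZ+\mu\ZZ$, let $\chi_\gamma=z^kw^l$. Given any real $\kappa>0$, choose $\ell\in\Gamma$ with $\ell>\kappa$, and choose $\gamma_k\in\Gamma$ strictly decreasing to $\kappa$. Let $f=\sum c_k\chi_{\gamma_k}$, where the $c_k\ne0$ are so small that $f$ is real-analytic. Put
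$$a=\begin{pmatrix}\chi_{-\ell}&0\\ f&\chi_\ell\end{pmatrix}.$$
Triangular symbols of this shape are the standard test cases of \cite{BKS}.

A pair $(\xi_1,\xi_2)$ of $H^2$-functions lies in $\cN_0(x)$ exactly when $\hat\xi_1$ is supported in $[0,\ell]$ and $f_x\xi_1+\chi_\ell(x)e_\ell\xi_2=0$. The exponential inner factor of $f_x$ is $e_\kappa$. So the last equation can be solved for $\xi_2\in H^2$ if and only if $\xi_1\in e_{\ell-\kappa}H^2$. Thus the first coordinate maps $\cN_0(x)$ bijectively onto the functions with spectrum in $[\ell-\kappa,\ell]$, and
$$\hat\tau(\ker T_a)=\kappa/2 .$$
Since $\det a=1$, the partial indices sum to zero. They are therefore $-\kappa$ and $\kappa$.

So the dimension of the kernel takes every nonnegative value on real-analytic symbols of index zero. If $\kappa\notin\Gamma$, no $u\in\cU(a)$ satisfies $\alpha_t(u)=ue^{2\pi itK(u)}$, since $\kappa$ is not a frequency of the flow. Hence the limit in Theorem \ref{factor} cannot be dispensed with. Theorem \ref{orbit} nevertheless factors almost every $a_x$ exactly.

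{\bf 3. Commutative and noncommutative tori.} Let $A=M_n(A_\theta)$ with its standard trace, where $VU=e^{2\pi i\theta}UV$. Let $\alpha_t(U)=e^{2\pi it}U$ and $\alpha_t(V)=e^{2\pi i\mu t}V$. Assume that no $t\ne0$ has both $t$ and $\mu t$ in $\ZZ+\theta\ZZ$. This forces $\mu$ to be irrational, and for $\theta=0$ it says nothing more. We check the hypotheses of Theorem \ref{stable}(2).

The fixed algebra of $\alpha$ is $M_n(\C)$, so the fixed central elements are scalars. By our assumption, any character of $\R\times(\R/\ZZ)^2$ that is trivial on $\{(k+l\mu,k\theta,l\theta):k,l\in\ZZ\}$ is trivial on $\R$. So the closure of this subgroup contains every $(r,0,0)$. Hence there are monomials $v_i=U^{k_i}V^{l_i}$ with $v_i\xi v_i^*\to\hat\alpha_r(\xi)$ for all $\xi\in L^2(\cM,\Tr)$; it is enough to check this on the elements $U^kV^lg(D)$. If $y\in\fA'\cap\cM$, then
$$\hat\alpha_r(y)\hat\alpha_r(\xi)=\lim_i v_iy\xi v_i^*=y\hat\alpha_r(\xi).$$
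So $y$ is fixed by $\hat\alpha$ and lies in $\fA$.

Thus, for a generic invertible $a$, one of $T_a$ and $T_a^*$ is injective. This is the conclusion of Coburn's lemma for scalar symbols. For instance, let $\theta=0$ and $n\ge2$. A generic symbol homotopic to $\diag(U,1,\dots,1)$ has all its partial indices equal to $1/n$, which is not in $\Gamma$. The exactly factorable symbols are therefore meagre in this component.

{\bf 4. Fiberings.} Let $Z=C[0,1]$ with Lebesgue measure, let $A=Z\otimes M_2(C(\TT^2))$ with the flow of Example 2, and let $g\in Z$. For
$$a=\begin{pmatrix}\chi_{-1}&0\\ g&\chi_1\end{pmatrix},$$
the calculation of Example 2, carried out over each point of $[0,1]$, gives
$$\wind(a)=0,\qquad\hat\tau(\ker T_a)=\hat\tau(\ker T_a^*)=\tfrac12\,1_{\{g=0\}} .$$
The index always lies in the $C^*$-algebra $Z$. The two dimensions need not, so for them the $\fZ$-valued trace constructed in \cite{PhR2} is indispensable.

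\section*{APPENDIX: TWO FACTS about ENTIRE FUNCTIONS}

Both statements below are classical; see \cite[Chapter I]{Lev}.

\begin{thm*}[\bf A1]
Let $g$ be entire of exponential type. If $g(iy)g(-iy)=O(e^{-cy})$ as $y\to+\infty$ for some $c>0$, then $g\equiv0$.
\end{thm*}

Indeed, the indicator of a nonzero entire function of exponential type cannot be negative in two opposite directions. Apply this to $g(z)g(-z)$.

\begin{thm*}[\bf A2]
Let $g\not\equiv0$ be entire and $O(e^{\gamma|z|})$, where $\gamma>0$. For all large $R$ there is a Borel set $I_R\subseteq[R/2,R]$, of measure at least $R/4$, such that $|g(w)|\ge e^{-100\gamma|w|}$ whenever $|w|\in I_R$.
\end{thm*}

\begin{proof}[\bf Proof]
Write $g=cz^mg_1$ with $g_1(0)=1$, and let $0<\eta<1$. Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Lev} states that
$$\log|g_1(w)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\max_{|z|=2eR}|g_1(z)|$$
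for $|w|\le R$, outside discs whose radii sum to at most $4\eta R$. Take $\eta=1/32$. The radii of the circles about $0$ that meet these discs form a set of measure at most $R/4$. For large $R$ the right side is at least $-42\gamma R$, and the result follows.
\end{proof}

\end{document}
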